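\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\calD}{\mathcal D}
\newcommand{\calJ}{\mathcal J}
\newcommand{\ma}{\mathcal M}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\energy}{energy}

\title[Variation-norm estimates for bilinear averages]{A short proof of the
variation-norm estimates for ergodic bilinear averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

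\begin{abstract}
We give a short proof of the variation-norm and fluctuation estimates of Do,
Oberlin and Palsson for ergodic bilinear averages and for truncated bilinear
operators on $\R$, with the same ranges of exponents. The new ingredient is a
stopping time construction that freezes the linearization of the variation-norm
on a small number of pieces. It reduces the problem to the basic size and energy
estimates for the untruncated bilinear Hilbert transform, whose proofs are
included. No multi-frequency maximal or variation-norm inequality is needed, and
Lacey's bilinear maximal theorem is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability space $(X,\mu)$ and a bijection $T:X\to X$ such that $T$
and $T^{-1}$ are measurable and preserve $\mu$. This paper concerns the averages
\[
M_k[f_1,f_2](x)=\frac1k\sum_{n=0}^{k-1}f_1(T^nx)f_2(T^{-n}x),\qquad k\ge1 .
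\]
For bounded functions they converge almost everywhere, by a theorem of Bourgain
\cite{B90}. Lacey's maximal inequality \cite{L} extends the convergence to
$f_1\in L^{p_1}$, $f_2\in L^{p_2}$ in the range
\begin{equation}\label{e.range}
\frac1q=\frac1{p_1}+\frac1{p_2},\qquad \frac23<q<\infty,\qquad
1<p_1,p_2\le\infty .
\end{equation}

Do, Oberlin and Palsson \cite{DOP} made this convergence quantitative. Our
purpose is to give a simpler proof of their three theorems, which we now state.
Say that a sequence $(a_k)$ has $\ell$ fluctuations at scale $\lambda$ if there
are $\ell$ disjoint intervals $[n,m)$ with $|a_m-a_n|\ge1/\lambda$.

\begin{theorem}\label{t.fluct}
For each triple in \eqref{e.range} there is $R<\infty$ with the following
property. If $f_j\in L^{p_j}(X)$, then for almost every $x$ the sequence
$M_k[f_1,f_2](x)$ has at most $C(x,f_1,f_2)\lambda^R$ fluctuations at every scale
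$\lambda>0$.
\end{theorem}

For a function $a$ on a subset of $\R$, put
\[
\|a\|_{V^r}=\sup_{n,\ t_0<\dots<t_n}
\Big(|a(t_0)|^r+\sum_{j=1}^n|a(t_j)-a(t_{j-1})|^r\Big)^{1/r},
\]
and write $\|a\|_{\widetilde V^r}$ when the term $|a(t_0)|^r$ is omitted. A
sequence has at most $\lambda^r\|a\|_{V^r}^r$ fluctuations at scale $\lambda$, so
Theorem~\ref{t.fluct} is contained in the next result.

\begin{theorem}\label{t.ergodic}
For each triple in \eqref{e.range} there is $R<\infty$ such that, for all $r>R$,
\[
\|M_k[f_1,f_2](x)\|_{L^q_x(V^r_k)}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
\end{theorem}

Behind Theorem~\ref{t.ergodic} is an estimate on the real line for the operators
\[
B^K_t[f_1,f_2](x)=\int_\R f_1(x+y)f_2(x-y)\,t^{-1}K(y/t)\,dy,\qquad t>0 .
\]
The kernel is assumed to satisfy, for $\xi\ne0$,
\begin{equation}\label{e.K}
|\widehat K(\xi)|\lesssim\min(1,|\xi|^{-1}),\qquad
|\widehat K^{(n)}(\xi)|\lesssim\min(|\xi|^{1-n},|\xi|^{-1-n})\quad(1\le n\le n_0).
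\end{equation}

\begin{theorem}\label{t.main}
For each triple in \eqref{e.range} and each $r>2$ there is $n_0<\infty$ such that
\eqref{e.K} implies
\[
\|B^K_t[f_1,f_2](x)\|_{L^q_x(V^r_t)}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
The constant depends on $K$ only through the constants in \eqref{e.K}.
\end{theorem}

We prove this for bounded functions with supports of finite measure. Note that
$K\in L^2$. By truncation and Fatou's lemma the estimate then holds whenever the
defining integrals converge absolutely, in particular for Schwartz functions.

The proof in \cite{DOP} builds on Lacey \cite{L}, Demeter \cite{D} and
Demeter--Tao--Thiele \cite{DTT}. Its core is a variation-norm Bessel inequality
for wave packets. This is reduced, in four stages, to a variation-norm form of
Bourgain's multi-frequency lemma \cite{B89}, which in turn rests on \cite{NOT} and
on L\'epingle's inequality. We use none of these results, and we do not separate
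long and short jumps. Sections 8--11 of \cite{DOP} are replaced by
Section~\ref{s.freeze} below. The only outside results needed are the
Hardy--Littlewood maximal theorem, the weak $L^1$ bound for the Littlewood--Paley
square function, and Marcinkiewicz interpolation.

The idea is to work on the dual side. After linearization, the third function is
multiplied at scale $k$ by a factor $a_k(x)$ whose $\rho$-variation in $k$ is at
most $1$, where $\rho=r'<2$. We run a clock from large scales to small ones, which
advances by the local average of the $\rho$-th powers of the jumps of $a_k$.
Freeze $a_k$ while the clock advances by $\delta$. The average error is about
$\delta^{1/\rho}$, and a tree meets about $1/\delta$ frozen pieces. These are
square summed, so the error has size about $\delta^{1/\rho-1/2}$, which is small
precisely when $r>2$. In $L^2$, the frozen factor costs only $\log(1/\delta)$.
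Frequencies play no part in the construction.

Several ingredients are borrowed. Cutting an ordered set into pieces of equal mass
is the idea of the Christ--Kiselev lemma \cite{CK}; see \cite{OSTTW} for a
variation-norm version. The clock is an analogue of the compensator of an
increasing process in martingale theory. The logarithm comes from the
Rademacher--Menshov decomposition, which is also used in \cite{L,DTT,DOP}.
Sections~\ref{s.tiles}--\ref{s.aux} contain the standard method of Lacey and
Thiele \cite{LT1,LT2}, arranged as in Muscalu--Tao--Thiele \cite{MTT1,MTT2}, and
the treatment of exceptional sets follows \cite{MTT1}. What we believe to be new is
Lemma~\ref{l.freeze} and its use.

Among later works, Becker and Durcik \cite{BD} showed that one can take $R=2$ in
Theorem~\ref{t.ergodic} when $q\ge1$. Zeng and Fan \cite{ZF} obtained all $r>2$
for the corresponding averages on $\R$ when $q>2/3$ and $p_1,p_2<\infty$. Both
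papers take Theorem~\ref{t.main} from \cite{DOP} as an input, so the present proof
can be substituted there; we do not reprove their refinements. The preprint
\cite{OAI} treats the $r$-variation, $r>2$, of the triangular Hilbert transform at
the exponents $(p_1,p_2,q)=(3,3,3/2)$.

\subsection{Outline of the paper}
Section~\ref{s.transfer} derives Theorem~\ref{t.ergodic} from
Theorem~\ref{t.main}. Section~\ref{s.linear} reduces the latter to a restricted
type estimate. Tiles are introduced in Section~\ref{s.tiles}, and the passage to a
model sum is made in Section~\ref{s.discrete}. Section~\ref{s.aux} proves the
standard estimates for model sums. The new argument is in Section~\ref{s.freeze},
and Section~\ref{s.conclude} finishes the proof.

\subsection{Notational convention}
We write $e(x)=\exp(2\pi ix)$ and $\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$, and
$\ma$ is the Hardy--Littlewood maximal operator. For an interval $I$, the interval
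$CI$ has the same center and length $C|I|$; both are closed on the left and open
on the right. We set
\[
\chi_I(x)=\Big(1+\frac{\dist(x,I)}{|I|}\Big)^{-1},\qquad
[g]_{I,N}=\frac1{|I|}\int_\R|g|\,\chi_I^N .
\]
Implicit constants may depend on the exponents and on the orders of decay.

\section{Transference}\label{s.transfer}

Here we assume Theorem~\ref{t.main} and prove Theorem~\ref{t.ergodic}. The scheme
is that of \cite[Section 2]{DOP}, with H\"older's inequality in place of the
counting of jumps. Let $S_t=B_t^K$ with $K=1_{[0,1]}$.

\begin{proposition}\label{p.rough}
For each triple in \eqref{e.range} there is $R<\infty$ such that, for all $r>R$,
\[
\|S_t[f_1,f_2](x)\|_{L^q_x(V^r_t)}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{t.main} with a smooth bump $K\ge1_{[0,1]}$. It shows that
$S^*[f_1,f_2]=\sup_tS_t[|f_1|,|f_2|]$ is bounded in the whole range
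\eqref{e.range}, which is Lacey's theorem. Fix $u>1$ such that
$(p_1/u,p_2/u,q/u)$ is still in that range, and normalize $\|f_j\|_{p_j}=1$.

Write $1_{(0,1)}=\sum_{n\ge0}K_n$, where $K_n$ is smooth, is supported in a subset
of $[0,1]$ of measure $O(2^{-n})$, and satisfies $|K_n^{(m)}|\lesssim_m2^{nm}$ for
$m\ge0$. Then $K_n$ satisfies \eqref{e.K} with constants $O(2^{n(n_0+1)})$.
Theorem~\ref{t.main} with $r=3$ and H\"older's inequality give, respectively,
\begin{gather*}
\|B_t^{K_n}[f_1,f_2]\|_{L^q(V^3_t)}\lesssim2^{n(n_0+1)},\\
\big\|\sup_t|B_t^{K_n}[f_1,f_2]|\big\|_q
\lesssim2^{-n/u'}\big\|S^*[|f_1|^u,|f_2|^u]^{1/u}\big\|_q\lesssim2^{-n/u'} .
\end{gather*}
For $r\ge3$ we have $\|a\|_{V^r}\le\|a\|_{V^3}^{3/r}(2\sup|a|)^{1-3/r}$. Hence
$\|B_t^{K_n}[f_1,f_2]\|_{L^q(V^r_t)}$ decays geometrically in $n$ as soon as
$r>R:=3+3(n_0+1)u'$, and we can sum over $n$.
\end{proof}

Given finitely supported $g_1,g_2$ on $\Z$, let $G_1=g_1(n)$ on
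$(n+\frac25,n+\frac35)$ and $G_2=g_2(n)$ on $(n-1,n)$ for each $n$, and let
$G_1,G_2$ vanish elsewhere. If $|x-n|<\frac1{10}$ and $k\ge1$ is an integer, then
\[
S_k[G_1,G_2](x)=\frac1{5k}\sum_{m=0}^{k-1}g_1(n+m)g_2(n-m).
\]
So Proposition~\ref{p.rough} implies the assertion of Theorem~\ref{t.ergodic} for
the shift on $\Z$ with counting measure.

We finish with Calder\'on's argument \cite{C}. Let $V_L(x)$ be the $V^r$ norm of
$M_k[f_1,f_2](x)$ over $1\le k\le L$. The result on $\Z$, applied to
$g_j(m)=f_j(T^mx)1_{|m|\le2L}$, gives
\[
\sum_{|n|\le L}V_L(T^nx)^q\lesssim
\prod_{j=1}^2\|f_j(T^mx)\|^q_{\ell^{p_j}(|m|\le2L)} .
\]
Integrate in $x$, and use H\"older's inequality and the invariance of $\mu$. This
gives $\|V_L\|_q\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$ uniformly in $L$, and
Theorem~\ref{t.ergodic} follows as $L\to\infty$.

\section{Linearization and restricted type estimates}\label{s.linear}

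From now on $2<r<\infty$ is fixed, and
\[
\rho=\frac r{r-1}\in(1,2),\qquad
\kappa=\frac1\rho-\frac12=\frac12-\frac1r>0 .
\]

\subsection{Linearization}
Define $H$ by $\widehat H(\xi)=\xi\widehat K'(\xi)$. By \eqref{e.K},
\begin{equation}\label{e.H}
|\widehat H^{(n)}(\xi)|\lesssim|\xi|^{-n}\min(|\xi|,|\xi|^{-1}),\qquad0\le n<n_0 .
\end{equation}
For each $x$ the function $y\mapsto f_1(x+y)f_2(x-y)$ is in $L^2$. So, pointwise,
$B^K_t[f_1,f_2]\to0$ as $t\to\infty$, and Plancherel's theorem gives
$B^K_{t'}-B^K_t=\int_t^{t'}B^H_s\,ds/s$. In particular it is enough to estimate the
$\widetilde V^r$ seminorm. By continuity in $t$ and monotone convergence we may
restrict $t$ to a finite set.

Choose measurably an extremal sequence $t_0(x)<t_1(x)<\cdots$ and dual
coefficients $\varepsilon_n(x)$ with $\sum_n|\varepsilon_n(x)|^\rho\le1$. Put
$a(x,t)=\frac12\sum_n\varepsilon_n(x)1_{(t_{n-1}(x),t_n(x)]}(t)$. The seminorm then
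equals $2U[f_1,f_2](x)$, where
\begin{equation}\label{e.U}
U[f_1,f_2](x)=\int_0^\infty a(x,t)B^H_t[f_1,f_2](x)\,\frac{dt}t,\qquad
\sup_x\|a(x,t)\|_{\widetilde V^\rho_t}\le1 .
\end{equation}
It remains to bound the bilinear operator $U$, uniformly over measurable $a$ that
satisfy this inequality and vanish for $t$ outside a compact subset of
$(0,\infty)$.

\subsection{Interpolation}
Let $F_1,F_2,F_3\subset\R$ have finite positive measures, and let $L=|F_i|$ be the
largest of the three. Put
\[
\Omega=\bigcup_{j=1}^3\big\{\ma1_{F_j}>C_0|F_j|/L\big\},
\]
where the absolute constant $C_0$ is so large that $|\Omega|\le L/2$.

\begin{proposition}\label{p.restricted}
Let $0<\theta_j<\frac12$ with $\theta_1+\theta_2+\theta_3=1$, let
$0<\epsilon\le\frac12-\max_j\theta_j$, and let $n_0$ be large depending on
$\epsilon$ and $r$. If $|f_j|\le1_{F_j}$ for all $j$ and $f_i$ vanishes on
$\Omega$, then
\begin{equation}\label{e.restricted}
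|\ang{U[f_1,f_2],f_3}|\lesssim L\prod_{j=1}^3(|F_j|/L)^{1-\theta_j-\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}, assuming Proposition~\ref{p.restricted}]
Let $0\le\alpha_1,\alpha_2<1$ with $0<\alpha_1+\alpha_2<\frac32$, and put
$\alpha_3=1-\alpha_1-\alpha_2$. We claim that, for $n_0$ large and
$|f_j|\le1_{F_j}$,
\begin{equation}\label{e.weak}
\|U[f_1,f_2]\|_{L^{1/(\alpha_1+\alpha_2),\infty}}
\lesssim|F_1|^{\alpha_1}|F_2|^{\alpha_2}.
\end{equation}
The hypotheses imply $\sum_j\min(\frac12,1-\alpha_j)>1$. So we can choose
$\theta_j$ and $\epsilon$ such that $\beta_j:=1-\theta_j-\epsilon>\alpha_j$ for
$j=1,2,3$.

Let $F_3$ have finite positive measure and let $|f_3|\le1_{F_3}$. If the largest
set is $F_i$ with $i\ne3$, estimate the contribution of $f_i1_{\Omega^c}$ by
\eqref{e.restricted}. Then replace $f_i$ by $f_i1_\Omega$ and $F_i$ by
$F_i\cap\Omega$, which has at most half the measure, and repeat with the new sets.
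After finitely many steps $F_3$ is the largest set. We apply \eqref{e.restricted}
a last time, requiring $f_3$ to vanish on the last set $\Omega$. Since
$0\le\alpha_j<\beta_j$ for $j=1,2$, a step with largest measure $L$ contributes at
most a constant times
\[
|F_1|^{\alpha_1}|F_2|^{\alpha_2}|F_3|^{\alpha_3}\,(|F_3|/L)^{\beta_3-\alpha_3},
\]
in terms of the original sets. We always have $L\ge|F_3|$, and at most three steps
have $L$ in a given dyadic range, so these terms sum geometrically. Thus
$|\ang{U[f_1,f_2],f_3}|\lesssim\prod_j|F_j|^{\alpha_j}$ whenever $|f_3|\le1_{F_3'}$,
for a certain $F_3'\subset F_3$ with $|F_3'|\ge|F_3|/2$. Taking
$F_3\subset\{|U[f_1,f_2]|>\lambda\}$ gives \eqref{e.weak}.

The bilinear Marcinkiewicz theorem \cite{J,GLLZ} states that \eqref{e.weak} at
three non-collinear points $(\alpha_1,\alpha_2)\in(0,1)^2$ implies the bound
$L^{p_1}\times L^{p_2}\to L^q$ whenever $(1/p_1,1/p_2)$ is interior to their
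triangle and $1/q=1/p_1+1/p_2$. This covers $p_1,p_2<\infty$. If $p_1=\infty$, fix
$f_1$ and apply the linear Marcinkiewicz theorem to \eqref{e.weak} with
$\alpha_1=0$. The case $p_2=\infty$ is symmetric.
\end{proof}

The rest of the paper proves Proposition~\ref{p.restricted}. We fix integers
\begin{equation}\label{e.orders}
N\ge1+3/\epsilon,\qquad M\ge N+(N+2)/\kappa,\qquad n_0=2M+3 .
\end{equation}

\section{Tiles, trees, size and energy}\label{s.tiles}

Let $D=256$. Let $\calD$ be the family of intervals $I=[lD^k,(l+1)D^k)$ with
$k,l\in\Z$, and write $k(I)=k$. A \emph{tri-tile} is a pair $P=(I,n)\in\calD\times\Z$.
We write $I_P=I$ and
\[
\xi_{P,1}=\frac n{|I|},\qquad\xi_{P,2}=\frac{n+100}{|I|},\qquad
\xi_{P,3}=\frac{n+50}{|I|}.
\]
Let $\gamma_1=\gamma_2=1$ and $\gamma_3=2$. The wave packets of $P$ are
\begin{equation}\label{e.packet}
\psi_{P,j}(x)=|I|^{-1/2}e(\gamma_j\xi_{P,j}x)\,\varphi_j\Big(\frac x{|I|}-l\Big),
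\end{equation}
where $\varphi_1,\varphi_2,\varphi_3$ are fixed functions with
\begin{equation}\label{e.phi}
\operatorname{supp}\widehat\varphi_j\subset[-4,4],\qquad
|\varphi_j(x)|+|\varphi_j'(x)|\le(1+|x|)^{-M}.
\end{equation}

For $J\in\calD$ and $\xi\in\R$, define a \emph{tree} and its \emph{$j$-lacunary
part} by
\begin{align*}
\T(J,\xi)&=\{P:\ I_P\subset J,\ |\xi-\xi_{P,3}|\le100/|I_P|\},\\
\T_j(J,\xi)&=\{P\in\T(J,\xi):\ |\xi-\xi_{P,j}|\ge20/|I_P|\}.
\end{align*}
Each tri-tile of a tree lies in at least two of the three lacunary parts. At most
$201$ tri-tiles of a tree have the same interval.

\begin{definition}
Let $c=(c_P)$ be a sequence indexed by a finite set $\PP$ of tri-tiles. Put
\[
\size_j(c)=\sup_{J,\xi}\Big(\frac1{|J|}\sum_{P\in\PP\cap\T_j(J,\xi)}|c_P|^2\Big)^{1/2}.
\]
A countable family $(g_\nu)$ in $L^2(\R)$ \emph{dominates} $c$ if
$|c_P|^2\le\sum_\nu|\ang{g_\nu,\psi_{P,j}}|^2$ for all $P\in\PP$. We let
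$\energy_j(c)$ be the infimum of the norms $(\sum_\nu\|g_\nu\|_2^2)^{1/2}$ of such
families.
\end{definition}

Since $P\in\T_j(I_P,\xi_{P,j}+20/|I_P|)$, we have
\begin{equation}\label{e.single}
|c_P|\le|I_P|^{1/2}\size_j(c).
\end{equation}
Energy is subadditive. Indeed, suppose that $c$ and $c'$ are dominated by families
of norms $E,E'>0$. Multiply these by $(1+E'/E)^{1/2}$ and $(1+E/E')^{1/2}$
respectively. Their union has norm $E+E'$, and it dominates $c+c'$ by
Cauchy--Schwarz.

\section{Reduction to a model sum}\label{s.discrete}

Call a sequence $(a_k)_{k\in\Z}$ of measurable functions \emph{admissible} if all
but finitely many of them vanish and $\|a_k(x)\|_{\widetilde V^\rho_k}\le1$ for
every $x$. We show that Proposition~\ref{p.restricted} follows from the next
result.

\begin{theorem}\label{t.model}
Let $(a_k)$ be admissible and let $\PP$ be finite. Under the hypotheses of
Proposition~\ref{p.restricted}, the sum
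\[
\Lambda_\PP=\sum_{P\in\PP}|I_P|^{-1/2}
\big|\ang{f_1,\psi_{P,1}}\ang{f_2,\psi_{P,2}}\ang{a_{k(I_P)}f_3,\psi_{P,3}}\big|
\]
is bounded by the right side of \eqref{e.restricted}, uniformly in $(a_k)$, $\PP$
and the functions $\varphi_j$ in \eqref{e.phi}.
\end{theorem}

Take a smooth $\zeta$ supported in $[100,101]$ with $\int\zeta(s)\,ds/s=1$, and put
$\widehat\phi_{s,\pm}(\xi)=\widehat H(\xi/s)\zeta(\pm\xi)$. Using \eqref{e.H} we get
\[
B^H_t=\sum_\pm\int_0^\infty B^{\phi_{s,\pm}}_{st}\,\frac{ds}s,\qquad
|\phi_{s,\pm}(z)|\lesssim\min(s,s^{-1})(1+|z|)^{1-n_0}.
\]
Insert this in \eqref{e.U} and write $st=t_0D^k$ with $1\le t_0<D$. Then $U$ is a
superposition, of bounded total mass, of operators
\[
\sum_k\overline{a_k(x)}\,B^\phi_{t_0D^k}[f_1,f_2](x),
\]
where $(a_k)$ is admissible, $\widehat\phi$ is supported in $\pm[100,101]$, and
$|\phi(z)|\le(1+|z|)^{-2M-2}$. The set $\Omega$ does not depend on the parameters,
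so it suffices to prove \eqref{e.restricted} for each of these operators. By a
dilation we may take $t_0=1$. By exchanging the indices $1$ and $2$ we may take the
plus sign.

Let $t=D^k$. The operator $B^\phi_t$ has the bilinear symbol
$\widehat\phi(t(\xi_2-\xi_1))$. Choose real smooth functions $\vartheta$ and
$\eta$, supported in $[-1,1]$ and $[-4,4]$, with $\sum_n\vartheta(\xi-n)=1$ and
$\eta=1$ on $[-3,3]$. Let $\pi_{n,1},\pi_{n,2},\pi_{n,3}$ be the Fourier multipliers
with symbols
\[
\vartheta(t\xi-n),\qquad\eta(t\xi-n-100),\qquad\eta(t\xi-2n-100).
\]
If $|t\xi_1-n|\le1$ and $t(\xi_2-\xi_1)\in[100,101]$, then the second symbol equals
$1$ at $\xi_2$ and the third equals $1$ at $\xi_1+\xi_2$. Hence, with $g=a_kf_3$,
\[
\ang{B^\phi_t[f_1,f_2],g}=\sum_n\iint\phi(z)\,\pi_{n,1}f_1(y+tz)\,
\pi_{n,2}f_2(y-tz)\,\overline{\pi_{n,3}g(y)}\,dy\,dz .
\]
Write $y=t(l+u)$ with $l\in\Z$ and $0\le u<1$, and let $P=([lt,(l+1)t),n)$. The
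three factors after $\phi(z)$ have absolute values $t^{-1/2}$ times
$|\ang{f_1,\psi_{P,1}}|$, $|\ang{f_2,\psi_{P,2}}|$ and $|\ang{g,\psi_{P,3}}|$, where
in \eqref{e.packet}
\[
\varphi_1=\check\vartheta(\cdot-u-z),\qquad\varphi_2=\check\eta(\cdot-u+z),\qquad
\varphi_3=\check\eta(\cdot-u).
\]
These satisfy \eqref{e.phi} after division by $C(1+|z|)^M$, $C(1+|z|)^M$ and $C$.
Sum over $k,l,n$ using Theorem~\ref{t.model}, and then integrate in $u$ and $z$.
Since $\int|\phi(z)|(1+|z|)^{2M}dz\lesssim1$, we obtain \eqref{e.restricted}.

\section{Estimates without truncation}\label{s.aux}

The three results of this section are standard, see \cite{MTT1,MTT2,MS}, and do not
involve $(a_k)$. We prove them in the form in which they will be used.

\begin{lemma}\label{l.size}
Let $\Q\subset\T_j(J,\xi)$ be finite, and suppose that $[g]_{I_P,M}\le\lambda$ for
all $P\in\Q$. Then
\[
\sum_{P\in\Q}|\ang{g,\psi_{P,j}}|^2\lesssim\lambda^2\Big|\bigcup_{P\in\Q}I_P\Big| .
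\]
\end{lemma}

\begin{proof}
Let $\mathcal I=\{I_P:P\in\Q\}$ and $d_P=|\ang{g,\psi_{P,j}}|^2/|I_P|$. For
$I\in\mathcal I$ put $G_I=\sum_{I_P\subset I}d_P1_{I_P}$. We first show that
\begin{equation}\label{e.JN}
|\{G_I>C\lambda^2\}|\le|I|/2
\end{equation}
for a large constant $C$. Each function $h_P(x)=e(-\gamma_j\xi x)\psi_{P,j}(x)$,
$P\in\Q$, has mean zero and satisfies
$|h_P|+|I_P||h_P'|\lesssim|I_P|^{-1/2}\chi_{I_P}^M$. For such functions, with $O(1)$
of them per interval, the square function
$(\sum_P|\ang{\,\cdot\,,h_P}|^21_{I_P}/|I_P|)^{1/2}$ maps $L^1$ to $L^{1,\infty}$
\cite[Chapter 2]{MS}. This handles $g1_{3I}$, whose $L^1$ norm is $O(\lambda|I|)$.
For the rest of $g$ we have
$|I_P|^{-1/2}|\ang{g1_{(3I)^c},\psi_{P,j}}|\lesssim(|I_P|/|I|)^{M-1}\lambda$, which
is summable over scales. This proves \eqref{e.JN}.

Let $I\in\mathcal I$ attain the maximum $Y$ of $|I|^{-1}\int G_I$. Consider the
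maximal $I'\in\mathcal I$ with $\sum_{I'\subset I_P\subset I}d_P>C\lambda^2$. By
\eqref{e.JN} their total length is at most $|I|/2$. The tri-tiles whose intervals
lie in none of them contribute at most $C\lambda^2$ to $G_I$ at each point. Hence
$Y\le C\lambda^2+Y/2$. Now sum $\int G_I\le2C\lambda^2|I|$ over the maximal
intervals of $\mathcal I$.
\end{proof}

\begin{lemma}\label{l.select}
If $\size_j(c)\le2\lambda$, then there are trees $\T(J_\nu,\xi_\nu)$ with
$\sum_\nu|J_\nu|\lesssim\lambda^{-2}\energy_j(c)^2$ such that the restriction of
$c$ to the complement of their union has $\size_j$ at most $\lambda$.
\end{lemma}

\begin{proof}
The upper half of $\T_j(J,\xi)$ consists of its tri-tiles with $\xi_{P,j}>\xi$.
Among the pairs $(J,\xi)$ for which the remaining tri-tiles in this half have
$\sum|c_P|^2\ge\lambda^2|J|/2$, choose one with $\xi$ maximal. Call it
$(J_\nu,\xi_\nu)$, and call that set of tri-tiles $\Q_\nu$. Remove all of
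$\T(J_\nu,\xi_\nu)$, and repeat as long as possible. Then do the same for lower
halves, with $\xi$ minimal. What is left has size at most $\lambda$. By symmetry it
suffices to bound $\sum|J_\nu|$ for the first stage, in which
$\xi_1\ge\xi_2\ge\cdots$.

If $P\in\Q_\nu$ and $P'\in\Q_{\nu'}$, then
\begin{equation}\label{e.disjoint}
|I_{P'}|<|I_P|\quad\text{and}\quad|\xi_{P,j}-\xi_{P',j}|\le10/|I_{P'}|
\quad\Longrightarrow\quad I_{P'}\cap J_\nu=\emptyset .
\end{equation}
Indeed, $|\xi_\nu-\xi_{P',j}|\le150/|I_P|+10/|I_{P'}|\le11/|I_{P'}|$. So
$\xi_\nu>\xi_{\nu'}$, whence $\nu<\nu'$ and $P'\notin\T(J_\nu,\xi_\nu)$. As $P'$
satisfies the frequency condition for this tree, $I_{P'}\not\subset J_\nu$, and
\eqref{e.disjoint} follows.

Let $\Q=\bigcup\Q_\nu$ and
$\Sigma=\sum_\Q|c_P|^2\ge\frac12\lambda^2\sum_\nu|J_\nu|$. If a family of norm $E$
dominates $c$, then by duality in $L^2(\R;\ell^2)$ there are $u_P\in\ell^2$ with
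$\|u_P\|=|c_P|$ and $\Sigma\le E\|\sum_\Q u_P\psi_{P,j}\|_{L^2(\ell^2)}$. Thus
\[
\Sigma^2\le E^2\sum_{P,P'\in\Q}|c_P||c_{P'}||\ang{\psi_{P,j},\psi_{P',j}}| .
\]
It is enough to show that the double sum is $O(\Sigma)$. For $|I_P|=|I_{P'}|$ this
is Schur's test.

Fix $P\in\Q_\nu$, and consider the $P'\in\Q$ with $|I_{P'}|<|I_P|$ and nonzero
inner product. They satisfy $|\xi_{P,j}-\xi_{P',j}|\le5/|I_{P'}|$. By
\eqref{e.disjoint} their intervals lie outside $J_\nu$. By \eqref{e.disjoint} again,
two of these intervals of different lengths are disjoint. Each interval occurs
$O(1)$ times. By \eqref{e.single} and \eqref{e.phi},
\[
\sum_{P'}|c_P||c_{P'}||\ang{\psi_{P,j},\psi_{P',j}}|
\lesssim\lambda^2\sum_{P'}\int_{I_{P'}}\chi_{I_P}^3
\lesssim\lambda^2\int_{J_\nu^c}\chi_{I_P}^3 .
\]
The sum of the last integrals over the $P\in\Q_\nu$ with $|I_P|=D^k$ is $O(D^k)$.
Summing over $D^k\le|J_\nu|$ and over $\nu$ gives
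$O(\lambda^2\sum|J_\nu|)=O(\Sigma)$.
\end{proof}

\begin{proposition}\label{p.LT}
If $\size_j(c^j)\le S_j$ and $\energy_j(c^j)\le E_j$ for $j=1,2,3$, with
$0<S_j,E_j<\infty$, then
\[
\sum_{P\in\PP}|I_P|^{-1/2}|c^1_Pc^2_Pc^3_P|\lesssim
\prod_{j=1}^3S_j^{1-2\theta_j}E_j^{2\theta_j}.
\]
\end{proposition}

\begin{proof}
A tree $\T(J,\xi)$ contributes at most $3|J|\prod_j\size_j(c^j)$: apply
Cauchy--Schwarz in two lacunary indices and \eqref{e.single} in the third. Use
Lemma~\ref{l.select} for $j=1,2,3$ with $\lambda=2^{-n}E_j$, letting $n$ increase
from a large negative value. At step $n$ the removed trees have
$\sum|J|\lesssim4^n$, and on the removed tri-tiles the sizes are at most
$\min(S_j,2^{1-n}E_j)$. Tri-tiles that are never removed contribute nothing. So the
sum is at most a constant times
\[
\sum_{n\in\Z}4^n\prod_j\min(S_j,2^{-n}E_j).
\]
For small $h>0$, bound each minimum by the geometric mean with weight
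$2\theta_j(1\pm h)$ on $2^{-n}E_j$. With $Y=\prod_j(E_j/S_j)^{2\theta_j}$, the
$n$-th term is at most
$\prod_jS_j^{1-2\theta_j}E_j^{2\theta_j}\cdot\min_\pm(4^{-n}Y)^{\pm h}$, and the
last factor has bounded sum.
\end{proof}

\section{Freezing the linearization}\label{s.freeze}

In this section $(a_k)$ is admissible, $\PP$ is finite, $|f|\le1_F$ with
$0<|F|<\infty$, and
\[
\sigma=\max_{P\in\PP}[1_F]_{I_P,N}.
\]
Up to a logarithm, the next result says that the factors $a_k$ cost nothing in
Proposition~\ref{p.LT}.

\begin{proposition}\label{p.decomp}
We can write $\ang{a_{k(I_P)}f,\psi_{P,3}}=\sum_{n\ge0}d^n_P$ for $P\in\PP$, with
\[
\size_3(d^n)\lesssim2^{-n\kappa/2}\sigma,\qquad
\energy_3(d^n)\lesssim\big(n+\log(2+\sigma^{-1})\big)|F|^{1/2}.
\]
\end{proposition}

It follows by telescoping from an approximation lemma.

\begin{lemma}\label{l.freeze}
For each $0<\delta\le1$ there are functions $g_1,g_2,\dots$ and a map
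$m:\calD\to\{1,2,\dots\}$, with $m(I)\ge m(I')$ whenever $I\subset I'$, such that
the following hold.
\begin{itemize}
\item[(a)] If $I=I_P$ for some $P\in\PP$, then
$[a_{k(I)}f-g_{m(I)}]_{I,M}\lesssim\delta^{1/\rho}\sigma$.
\item[(b)] If $I_0=I_P$ for some $P\in\PP$, then
\[
\int_{I_0}\#\{m(I):\ I\in\calD,\ z\in I\subset I_0\}\,dz\lesssim\delta^{-1-\kappa}|I_0| .
\]
\item[(c)] The sequence $\ang{g_{m(I_P)},\psi_{P,3}}$ has
$\energy_3\lesssim\log(2+(\delta\sigma)^{-1})|F|^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.decomp}, assuming Lemma~\ref{l.freeze}]
For $n\ge1$ let $m_n$ and $g^n_m$ be given by the lemma with $\delta=2^{-n}$. For
$n=0$ take $m_0\equiv1$ and $g^0_1=0$; this satisfies (a)--(c) with $\delta=1$,
because $|a_k|\le1$. Put
\[
d^n_P=\ang{g^{n+1}_{m_{n+1}(I_P)}-g^n_{m_n(I_P)},\ \psi_{P,3}} .
\]
By (a) the series has the required sum, and (c) gives the energy bound.

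To bound the size, split $\PP\cap\T_3(J,\xi)$ into classes $\Q$ according to the
value of the pair $(m_n(I_P),m_{n+1}(I_P))$. On each class, $d^n_P$ is the
coefficient of a single function. So (a) and Lemma~\ref{l.size} give
\[
\sum_{P\in\Q}|d^n_P|^2\lesssim2^{-2n/\rho}\sigma^2\Big|\bigcup_{P\in\Q}I_P\Big| .
\]
Along the intervals containing a point $z$, both $m_n$ and $m_{n+1}$ are monotone.
Hence the number of pairs that occur is at most the number of values of $m_n$ plus
the number of values of $m_{n+1}$. Apply (b) to each maximal interval $I_P$ with
$P\in\PP\cap\T_3(J,\xi)$. This gives
\[
\sum_\Q\Big|\bigcup_{P\in\Q}I_P\Big|\lesssim2^{n(1+\kappa)}|J| .
\]
Since $2/\rho=1+2\kappa$, we conclude that
$\size_3(d^n)^2\lesssim2^{-n\kappa}\sigma^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{l.freeze}: the construction}
Let $W_k(x)$ be the $\rho$-th power of the $\widetilde V^\rho$ seminorm of
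$(a_i(x))_{i\le k}$, and let $b_k=W_{k+1}-W_k\ge0$. Only finitely many $b_k$ are
nonzero. With the convention $a_{-\infty}=0$,
\begin{equation}\label{e.b}
|a_k-a_l|^\rho\le\sum_{l\le i<k}b_i\quad(-\infty\le l\le k),\qquad\sum_ib_i\le1 .
\end{equation}
For $J\in\calD$ put $w(J)=|J|^{-1}\int_{J\cap F}b_{k(J)}$. For every measurable set
$E$,
\begin{equation}\label{e.carleson}
\sum_{J\subset E}w(J)|J|\le|F\cap E| .
\end{equation}

Let $A$ be the least odd integer with $A\ge\delta^{-\kappa/(N+2)}$. This parameter
serves only to control the tails of the wave packets. By \eqref{e.orders},
\begin{equation}\label{e.A}
A^{N+2}\lesssim\delta^{-\kappa},\qquad A^{N-M}\le\delta .
\end{equation}
The \emph{clock} is the following function of an arbitrary interval $E$:
\[
\tau(E)=\sum_{J\in\calD:\ E\subset5AJ}w(J).
\]
It does not decrease when $E$ shrinks, and it vanishes when $E$ is long enough. We
read it in steps of length $\Delta=\delta\sigma/A$.

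Let $J_l(x)$ be the interval of $\calD$ of length $D^l$ that contains $x$. For
$I\in\calD$ and integers $m\ge1$ define
\begin{gather*}
m(I)=\lfloor\tau(3AI)/\Delta\rfloor+1,\qquad
l_m(x)=\inf\{l\in\Z:\ \tau(5AJ_l(x))\le m\Delta\},\\
\widetilde a_m(x)=a_{l_m(x)}(x),\qquad g_m=\widetilde a_mf .
\end{gather*}
Here $l_m(x)=-\infty$ is allowed. The map $I\mapsto m(I)$ has the required
monotonicity, and $l_m(x)$ is nonincreasing in $m$. The factors $3$ and $5$ are
chosen so that
\begin{equation}\label{e.nest}
5AJ_i(x)\subset3AI\subset5AJ_{k(I)}(x)\qquad\text{for }x\in AI\text{ and }i<k(I).
\end{equation}

\subsection{Proof of (a)}
Write $k=k(I)$ and $m=m(I)$, so that $(m-1)\Delta\le\tau(3AI)<m\Delta$. Let
\[
\calJ=\{J\in\calD:\ |J|<|I|,\ 5AJ\subset3AI,\ \tau(5AJ)\le m\Delta\}.
\]
Let $x\in AI$. The second inclusion in \eqref{e.nest} gives $l_m(x)\le k$. The first
gives $J_i(x)\in\calJ$ for $l_m(x)\le i<k$. By \eqref{e.b},
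\[
\int_{F\cap AI}|a_k-\widetilde a_m|^\rho\le\sum_{J\in\calJ}w(J)|J|
=\int_{3AI}\ \sum_{J\in\calJ:\ z\in J}w(J)\,dz .
\]
We claim that the last integrand is at most $\Delta$. Let $J_0$ be the smallest
interval that contributes to it. The sum defining $\tau(5AJ_0)$ contains all the
nonzero terms of the integrand. It also contains all the terms of $\tau(3AI)$, and
these are different terms, since they have $|J|\ge|I|$. So the integrand is at most
$\tau(5AJ_0)-\tau(3AI)\le\Delta$.

Outside $AI$ we use $|a_k-\widetilde a_m|\le1$ and $\chi_I\le2/A$. Together with
\eqref{e.A} this gives
\[
\big[1_F|a_k-\widetilde a_m|^\rho\big]_{I,M}\lesssim A\Delta+A^{N-M}\sigma
\lesssim\delta\sigma .
\]
By H\"older's inequality,
$[a_kf-g_m]_{I,M}\lesssim(\delta\sigma)^{1/\rho}\sigma^{1/r}=\delta^{1/\rho}\sigma$.

\subsection{Proof of (b)}
At most $3A$ intervals $I\subset I_0$ of each length have $3AI\not\subset I_0$.
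Together they contribute $O(A|I_0|)$ to the integral.

Now let $z\in I$ and $3AI\subset I_0$. If $|J|\ge|I_0|$, then $5AJ$ either contains
$I_0$ or is disjoint from it, because $5A$ is odd. So such $J$ contribute to
$\tau(3AI)$ an amount that does not depend on $I$. The remaining $J$ contribute at
most
\[
v(z)=\sum_{J\subset5AI_0}w(J)1_{5AJ}(z).
\]
Hence $m(I)$ takes at most $2+v(z)/\Delta$ values on these $I$. By
\eqref{e.carleson},
\[
\int v\le5A|F\cap5AI_0|\lesssim A^{N+1}\sigma|I_0| .
\]
The integral in (b) is therefore $O(A^{N+2}\delta^{-1}|I_0|)$, and \eqref{e.A}
applies.

\subsection{Proof of (c)}
The function $\tau^*=\sum_Jw(J)1_{5AJ}$ is bounded, and $\int\tau^*\le5A|F|$ by
\eqref{e.carleson}. We have $\tau(5AJ_l(x))\le\tau^*(x)$ for all $l$. Thus
$\widetilde a_m(x)=0$ whenever $m\Delta\ge\tau^*(x)$.

For $m\ge1$ and $h\ge0$, let $m^{(h)}$ be the least multiple of $2^h$ that is at
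least $m$. Then
\[
g_m=\sum_{h\ge0}\big(g_{m^{(h)}}-g_{m^{(h+1)}}\big),
\]
with a number of nonzero terms that is bounded independently of $m$. The $h$-th
term is either zero or a member of the family
$(g_{i2^h}-g_{(i+1)2^h})_{i\ge1}$. So this family dominates the wave packet
coefficients of the $h$-th term. Since $l_m(x)$ is monotone in $m$ and $\rho\le2$,
\eqref{e.b} gives
\[
\sum_{i\ge1}|g_{i2^h}-g_{(i+1)2^h}|^2\le1_{F\cap\{\tau^*>2^h\Delta\}} .
\]
By subadditivity and Chebyshev's inequality, the energy in (c) is at most
\[
|F|^{1/2}\sum_{h\ge0}\min\Big(1,\frac{5A}{2^h\Delta}\Big)^{1/2}
\lesssim|F|^{1/2}\log\Big(2+\frac{A^2}{\delta\sigma}\Big).
\]
As $A^2\lesssim\delta^{-1}$, this proves (c), and with it Lemma~\ref{l.freeze}.
\qed

\section{Conclusion of the proof of Theorem~\ref{t.model}}\label{s.conclude}

Let $|f_j|\le1_{F_j}$ and $\sigma_j=\max_{P\in\PP}[1_{F_j}]_{I_P,N}$, so that
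$\sigma_j\lesssim1$. For $j=1,2$ the sequence $\ang{f_j,\psi_{P,j}}$ has size
$O(\sigma_j)$ by Lemma~\ref{l.size}, and it has energy at most $|F_j|^{1/2}$ by
definition. Decompose the third sequence by Proposition~\ref{p.decomp}, and apply
Proposition~\ref{p.LT} to each piece. The sum over $n$ converges because
$\theta_3<\frac12$, and we obtain
\begin{equation}\label{e.local}
\Lambda_\PP\lesssim\log(2+\sigma_3^{-1})\prod_{j=1}^3\sigma_j^{1-2\theta_j}|F_j|^{\theta_j}
\lesssim\prod_{j=1}^3\sigma_j^{1-2\theta_j-\epsilon}|F_j|^{\theta_j}.
\end{equation}
This holds for arbitrary sets $F_j$ and any finite $\PP$.

Now assume that $L=|F_i|$ is the largest measure and that $f_i$ vanishes on
$\Omega$. For $d\ge0$ let $\PP_d$ consist of the $P\in\PP$ with
\[
2^d\le1+\dist(I_P,\Omega^c)/|I_P|<2^{d+1}.
\]
For $P\in\PP_d$ there is a point of $\Omega^c$ within distance $2^{d+1}|I_P|$ of
$I_P$, and there is none within distance less than $(2^d-1)|I_P|$. Therefore
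\[
[1_{F_j}]_{I_P,N}\lesssim2^d|F_j|/L,\qquad
[1_{F_i\setminus\Omega}]_{I_P,N}\lesssim2^{-(N-1)d}.
\]
Apply \eqref{e.local} to $\PP_d$, with $F_i\setminus\Omega$ in place of $F_i$. Since
$\epsilon\le1-2\theta_j-\epsilon\le1$ and $\sum_j\theta_j=1$,
\[
\Lambda_{\PP_d}\lesssim2^{2d-(N-1)\epsilon d}\,L\prod_{j=1}^3(|F_j|/L)^{1-\theta_j-\epsilon}.
\]
By \eqref{e.orders} the first factor is at most $2^{-d}$. Summing over $d$ proves
Theorem~\ref{t.model}, and hence Theorems~\ref{t.main}, \ref{t.ergodic} and
\ref{t.fluct}. \qed

\begin{thebibliography}{99}

\bibitem{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert
transform}, arXiv:2603.20173 (2026).

\bibitem{B89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets},
Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{B90} J. Bourgain, \emph{Double recurrence and almost sure convergence},
J. Reine Angew. Math. \textbf{404} (1990), 140--161.

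\bibitem{C} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant
operators}, Proc. Nat. Acad. Sci. USA \textbf{59} (1968), 349--353.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{D} C. Demeter, \emph{Pointwise convergence of the ergodic bilinear Hilbert
transform}, Illinois J. Math. \textbf{51} (2007), 1123--1158.

\bibitem{DTT} C. Demeter, T. Tao and C. Thiele, \emph{Maximal multilinear
operators}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4989--5042.

\bibitem{DOP} Y. Do, R. Oberlin and E. A. Palsson, \emph{Variation-norm and
fluctuation estimates for ergodic bilinear averages}, Indiana Univ. Math. J.
\textbf{66} (2017), 55--99; arXiv:1504.07134.

\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, \emph{The multilinear
Marcinkiewicz interpolation theorem revisited: the behavior of the constant},
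J. Funct. Anal. \textbf{262} (2012), 2289--2313.

\bibitem{J} S. Janson, \emph{On interpolation of multi-linear operators}, Lecture
Notes in Math. \textbf{1302}, Springer, 1988, 290--302.

\bibitem{L} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for
$2/3<p\le1$}, Ann. of Math. \textbf{151} (2000), 35--57.

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert
transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of
Math. \textbf{149} (1999), 475--496.

\bibitem{MS} C. Muscalu and W. Schlag, \emph{Classical and multilinear harmonic
analysis, Vol. II}, Cambridge University Press, 2013.

\bibitem{MTT1} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given
by singular multipliers}, J. Amer. Math. Soc. \textbf{15} (2002), 469--496.

\bibitem{MTT2} C. Muscalu, T. Tao and C. Thiele, \emph{$L^p$ estimates for the
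biest II. The Fourier case}, Math. Ann. \textbf{329} (2004), 427--461.

\bibitem{NOT} F. Nazarov, R. Oberlin and C. Thiele, \emph{A Calder\'on--Zygmund
decomposition for multiple frequencies and an application to an extension of a
lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, \emph{A
variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{OAI} OpenAI, \emph{Annular variation of the triangular Hilbert transform
at the symmetric point}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{ZF} Y. Zeng and D. Fan, \emph{Variational estimates for the bilinear
Hilbert transform}, arXiv:2611.20852 (2026).

\end{thebibliography}

\end{document}
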